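\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}

\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{deff}{Definition}
\newtheorem{thm}{Theorem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Change-Point Tests under Optimal Dependence Conditions]{Change-Point Tests Based on Hilbert-Space-Valued $U$-Statistics under Optimal Dependence Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wegner and Wendler found the limit distribution of change-point statistics built from two-sample $U$-statistics with values in a Hilbert space. We prove their limit theorem and the validity of their bootstrap under much weaker conditions on moments, mixing and near-epoch dependence, and we show that none of our four rate conditions can be relaxed. The linear part needs the Doukhan--Massart--Rio condition. For a kernel with $p\in(4/3,2]$ moments, the exact mixing rate for the degenerate part is $\beta_k=O(k^{-p/(3p-4)})$. The test based on spatial signs is shown to be valid for every stationary sequence with summable strong mixing coefficients, whatever its marginal distribution.
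\end{abstract}

\maketitle

\section{Introduction}

Time series of curves are usually modelled as sequences of random elements of a separable Hilbert space $H$. Given $X_1,\dots,X_n$, a change-point test has to decide between stationarity and a change of the distribution at an unknown time. CUSUM tests without dimension reduction, such as the one of \cite{STW16}, rely on means and can be spoiled by a few outliers. For this reason, \cite{WW} proposed the statistic
\[
T_n=\max_{1\le k<n}\frac{\|U_{n,k}\|}{n^{3/2}},\qquad U_{n,k}=\sum_{i=1}^k\sum_{j=k+1}^n h(X_i,X_j),
\]
where the kernel $h:H^2\to H$ is antisymmetric, that is, $h(x,y)=-h(y,x)$. The choice $h(x,y)=x-y$ gives the CUSUM test. The spatial sign $h(x,y)=(x-y)/\|x-y\|$, with $h(x,x)=0$, gives a test of Wilcoxon type.

Their main theorem says that $T_n$ converges in distribution to the maximal norm of a Brownian bridge. It assumes near-epoch dependence, at a high polynomial rate, on an absolutely regular sequence with $\sum k^2\beta_k^{\delta/(4+\delta)}<\infty$. The kernel must have $4+\delta$ moments and satisfy a continuity condition. Even for bounded kernels, $\beta_k$ has to decay faster than $k^{-3}$, and for spatial signs, atoms are excluded. Partial sums of bounded variables, in contrast, only need summable strong mixing coefficients. The sharp condition for unbounded variables is due to \cite{DMR94}.

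Other results on $U$-processes also leave a gap to this benchmark. \cite{DFGW15} treat real-valued two-sample $U$-processes under a continuity condition. \cite{DGS21} study their empirical version and assume, among other things, $\sum k\beta_k<\infty$. For one-sample $U$-statistics, \cite{DW10} and \cite{BK16} use $2+\delta$ moments and $\beta_k=O(k^{-\rho})$ with $\rho>1+2/\delta$, or strong mixing together with a continuity condition. Closest to our aim are the functional limit theorems of \cite{G24,G26} for one-sample $U$-statistics. They impose the Doukhan--Massart--Rio condition on the linear part, but need $\beta_k=o(k^{-2})$ and $\sum k\beta_k<\infty$, respectively, for the remainder.\footnote{The arXiv version of \citet[Theorem 1.3]{G24} asks only for first moments of the kernel. More is needed even under independence: for $h(x,y)=xy$ and symmetric stable data of index $6/5$, the $U$-statistic is of order $n^{5/3}$.}

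We will determine the exact rates. If the kernel has second moments, $\beta_k=O(1/k)$ is enough for the remainder. With $p<2$ moments, the rate becomes $k^{-p/(3p-4)}$. The exponent explodes at $p=4/3$, the threshold known for independent data (see \cite{KB94}). Our proof cuts the set of index pairs into dyadic squares, decouples the two sides of each square, and then applies a maximal inequality for partial sums twice.

For spatial signs we can dispense with absolute regularity and with all assumptions on the marginal distribution. Here we write the statistic as an average of univariate Wilcoxon statistics and use Fourier analysis. Finally, we show that the dependent wild bootstrap of \cite{WW}, which builds on \cite{S10}, needs no further condition on the data.

\section{Main Results}

Let $(X_n,\zeta_n)_{n\in\Z}$ be strictly stationary, with $X_n$ in $H$ and $\zeta_n$ in a Polish space. Mixing is required of $(\zeta_n)$, and $\zeta_n=X_n$ is allowed. We write $\F_a^b=\sigma(\zeta_a,\dots,\zeta_b)$ and $\xi_{i,l}=(\zeta_{i-l},\dots,\zeta_{i+l})$. A tilde marks an independent copy of the whole process, and $\|Z\|_p=(\E\|Z\|^p)^{1/p}$. The kernel $h$ is always measurable and antisymmetric.

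\begin{deff}[Mixing coefficients]
Put $\alpha_0=\beta_0=1$ and, for $k\ge1$,
\[
\alpha_k=\sup_{A\in\F_{-\infty}^0,\,B\in\F_k^\infty}|\Prob(A\cap B)-\Prob(A)\Prob(B)|,\qquad
\beta_k=\E\sup_{B\in\F_k^\infty}|\Prob(B|\F_{-\infty}^0)-\Prob(B)|.
\]
These are the coefficients of strong mixing and of absolute regularity. They satisfy $\alpha_k\le\beta_k$.
\end{deff}

\begin{deff}[Quantiles and near-epoch dependence]
For a random element $Z$, let $Q_Z(v)=\inf\{t\ge0:\Prob(\|Z\|>t)\le v\}$. If $Y=(Y_i)_{i\in\Z}$ is the sequence of shifts of a function $Y_0$ of the process, let
\[
Y_{i,l}=\E[Y_i|\F_{i-l}^{i+l}],\qquad \delta_l(Y)=\|Y_0-Y_{0,l}\|_2 .
\]
\end{deff}

The next definition takes the place of a continuity condition. If $\zeta_n=X_n$, every kernel satisfies it with $\Delta_l=0$.

\begin{deff}[Approximable kernel]
The kernel is $L_p$-approximable with constants $(\Delta_l)_{l\ge1}$ if there are measurable functions $g_l$ with
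\[
\|h(X_0,\tilde X_0)-g_l(\xi_{0,l},\tilde\xi_{0,l})\|_p\le\Delta_l,\qquad
\sup_{m\ge3l}\|h(X_0,X_m)-g_l(\xi_{0,l},\xi_{m,l})\|_1\le\Delta_l .
\]
\end{deff}

\begin{deff}[Hoeffding's decomposition]
If $h(X_0,\tilde X_0)$ is integrable, let
\[
h_1(x)=\E h(x,\tilde X_0),\qquad h_2(x,y)=h(x,y)-h_1(x)+h_1(y).
\]
\end{deff}

In our first theorem, two conditions concern the linear part $h_1$ and two concern the degenerate part $h_2$.

\begin{thm}\label{theo1}
Let $4/3<p\le2$ and $\|h(X_0,\tilde X_0)\|_p<\infty$, and let the variables $\|h(X_0,X_m)\|$, $m\ge1$, be uniformly integrable. Put $Y_i=h_1(X_i)$ and assume
\begin{itemize}
\item[(A1)] $\sum_{k\ge0}\int_0^{\alpha_k}Q_{Y_0}^2(v)\,dv<\infty$,
\item[(A2)] $\sum_{k\ge1}\delta_k(Y)/\sqrt k<\infty$,
\item[(A3)] $\beta_k=O(k^{-p/(3p-4)})$,
\item[(A4)] $h$ is $L_p$-approximable with $\Delta_k=o(k^{-1/2})$.
\end{itemize}
Then $(n^{-3/2}U_{n,\lfloor n\lambda\rfloor})_{\lambda}\Rightarrow(W(\lambda)-\lambda W(1))_{\lambda}$ in $D_H[0,1]$, and in particular
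\[
T_n\xrightarrow{\mathcal D}\sup_{\lambda\in[0,1]}\|W(\lambda)-\lambda W(1)\|.
\]
Here $W$ is an $H$-valued Brownian motion whose covariance operator $S$ satisfies
\begin{equation}\label{cov}
\langle Sx,y\rangle=\sum_{i=-\infty}^\infty\Cov(\langle Y_0,x\rangle,\langle Y_i,y\rangle).
\end{equation}
\end{thm}

For instance, if $h$ is bounded and the observations are absolutely regular, then $\sum\beta_k<\infty$ is all that is needed.

To compare with \cite{WW}, we recall their terms. The sequence $(X_n)$ is \emph{P-NED} on $(\zeta_n)$ if there are approximations $X_{i,l}=f_l(\xi_{i,l})$ with $\Prob(\|X_0-X_{0,l}\|>\epsilon)\le a_l\Phi(\epsilon)$ for all $l$ and $\epsilon$, where $a_l\to0$ and $\Phi$ is nonincreasing. The \emph{variation condition} says that, for a constant $C$ and all small $\epsilon$,
\[
\E\sup\big\{\|h(x,y)-h(X_0,\tilde X_0)\|^2:\ \|x-X_0\|\le\epsilon,\ \|y-\tilde X_0\|\le\epsilon\big\}\le C\epsilon .
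\]

\begin{cor}\label{cor1}
Let $(X_n)$ be P-NED on $(\zeta_n)$ and let $h$ satisfy the variation condition. Suppose that $h(X_0,X_m)$ and $h(X_{0,l},X_{m,l})$, $l,m\ge1$, are bounded in $L_{2+\delta}$ for some $\delta>0$. If
\[
\sum_k k^{2/\delta}\beta_k<\infty\quad\text{and}\quad a_k\Phi(k^{-\gamma})=O\big(k^{-\gamma(1+2/\delta)}\big)\ \text{ for some }\gamma>1,
\]
then the assumptions of Theorem \ref{theo1} hold. For bounded $h$, one may replace $2/\delta$ by $0$.
\end{cor}

Theorem 1 of \cite{WW} assumes the second condition with $\gamma=8(\delta+3)/\delta$, together with $4+\delta$ moments and a mixing condition that forces $\beta_k=o(k^{-3-12/\delta})$. It is therefore contained in the corollary.

For spatial signs, strong mixing suffices.

\begin{thm}\label{theo2}
Let $h$ be the spatial sign kernel and $\sum\alpha_k<\infty$. Suppose that $X_n=\zeta_n$ or, more generally, that there are $X_{i,l}=f_l(\xi_{i,l})$ and $\gamma>1$ with
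\[
\tau_l:=\|h(X_0,\tilde X_0)-h(X_{0,l},\tilde X_0)\|_1=O(l^{-\gamma}).
\]
Then the conclusion of Theorem \ref{theo1} holds.
\end{thm}

Since $S$ is unknown, critical values are obtained by resampling. Let $(\varepsilon_i)_{i\le n}=(\varepsilon_{i,n})_{i\le n}$ be a centered Gaussian vector, independent of $(X_i,\zeta_i)_{i\in\Z}$, with $\Cov(\varepsilon_i,\varepsilon_j)=w((i-j)/q_n)$. The bootstrap statistic of \cite{WW} is
\[
T_n^\star=\max_{1\le k<n}\frac1{n^{3/2}}\Big\|\sum_{i=1}^k\sum_{j=k+1}^nh(X_i,X_j)(\varepsilon_i+\varepsilon_j)\Big\|.
\]

\begin{thm}\label{theo3}
Let $w$ be symmetric, continuous and integrable with $w(0)=1$, and let $q_n\to\infty$, $q_n/n\to0$. Under the assumptions of Theorem \ref{theo1} or of Theorem \ref{theo2},
\[
(T_n,T_n^\star)\xrightarrow{\mathcal D}\Big(\sup_\lambda\|W(\lambda)-\lambda W(1)\|,\ \sup_\lambda\|W^\star(\lambda)-\lambda W^\star(1)\|\Big),
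\]
where $W^\star$ is an independent copy of $W$. The same holds for any fixed number of bootstrap replicates, with independent limits.
\end{thm}

The last theorem shows that every rate that violates one of (A1)--(A4) admits a counterexample, and that Theorem \ref{theo2} does not extend to all bounded kernels.

\begin{thm}\label{theo4}
Let $1\ge b_1\ge b_2\ge\dots$ tend to $0$.
\begin{itemize}
\item[(a)] Let $Q\ge0$ be nonincreasing and square integrable on $(0,1]$, with $\sum_k\int_0^{b_k}Q^2=\infty$. There is a real, centered sequence $X_n=\zeta_n$ with $\beta_k\le b_k$ and $Q_{X_0}\le Q$ such that $(T_n)$ is not tight for $h(x,y)=x-y$. If $Q=1$, this also holds for the sign kernel.
\item[(b)] If $\sum b_k/\sqrt k=\infty$, there are i.i.d.\ $\zeta_n$ and a real Gaussian sequence with $\delta_k(X)\le b_k$ such that $(T_n)$ is not tight for $h(x,y)=x-y$.
\item[(c)] If $4/3<p\le2$ and $b_k\neq O(k^{-p/(3p-4)})$, there is an example with $\beta_k\le b_k$ that satisfies all assumptions of Theorem \ref{theo1} except (A3), and in which $(T_n)$ is not tight.
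\item[(d)] If $b_k\ne o(k^{-1/2})$, there is an example with $\Delta_k\le b_k$ that satisfies all assumptions of Theorem \ref{theo1} except (A4), and in which the conclusion fails.
\item[(e)] There are a sequence $X_n=\zeta_n$ with $\alpha_k\le2^{1-k}$ and a bounded kernel for which $T_n\to\infty$ almost surely.
\end{itemize}
\end{thm}

In particular, the limit theorem for spatial signs holds for all stationary sequences with $\alpha_k\le b_k$ if and only if $\sum b_k<\infty$. Parts (a) and (b) concern partial sums and are variants of known examples; for (a), see \cite{DMR94} and \cite{B97}. We do not claim that the uniform integrability in Theorem \ref{theo1} or the rate for $\tau_l$ in Theorem \ref{theo2} is the weakest possible.

\section{Counterexamples}\label{examples}

This section proves Theorem \ref{theo4}. Real numbers are identified with multiples of a unit vector of $H$.

\subsection*{A signal process}
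Let $(L_t,M_t)_{t\in\Z}$ be i.i.d., with $L_t\in\{1,2,\dots\}$ and $\E L_0<\infty$. We say that signal $t$ has mark $M_t$ and covers the times $t,\dots,t+L_t-1$. Let $X_i=\zeta_i$ be the mark of the earliest signal covering $i$. Then
\begin{equation}\label{signal}
\Prob(X_0\in A)\le\E[L_0\one\{M_0\in A\}],\qquad \beta_k\le2\,\E[L_0\one\{L_0>k\}].
\end{equation}
The first inequality is a union bound. For the second, replace all signals $t\le0$ by independent copies. This makes $(X_i)_{i\ge k}$ independent of the original past, and changes it only if an old or a new signal $t\le0$ covers $k$.

\subsection*{Part (a)}
Put $\ell(v)=1+\#\{k\ge1:b_k>v\}$. Let $V_t$ have density $1/(2\ell)$ on $(0,1)$ and its remaining mass at $1$. Take $L_t=\ell(V_t)$ and $M_t=e_tQ(V_t)$, with independent symmetric signs $e_t$. By \eqref{signal}, $\beta_k\le b_k$ and $\Prob(|X_0|>Q(v))\le v/2$.

We have $U_{2n,n}/n=\sum_{i\le n}X_i-\sum_{n<i\le2n}X_i=\sum_tc_{t,n}e_t$, where the coefficients depend only on $(V_t)$. Let $A_t$ be the event that no earlier signal covers $t$. It is independent of $V_t$ and has probability at least $1-b_1/2\ge1/2$. For $1\le t\le n-K$, we have $c_{t,n}=L_tQ(V_t)$ on $A_t\cap\{L_t\le K\}$. The ergodic theorem, followed by $K\to\infty$, gives
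\[
\liminf_n\frac1n\sum_tc_{t,n}^2\ge\frac12\E[L_0^2Q^2(V_0)]\ge\frac14\int_0^1\ell\, Q^2=\infty\quad\text{a.s.}
\]
By the Paley--Zygmund inequality, $(\sum_tc_{t,n}e_t)^2\ge\frac14\sum_tc_{t,n}^2$ with conditional probability at least $3/16$. So $(T_n)$ is not tight. If $Q=1$, then $X_i=\pm1$ and $\sgn(X_i-X_j)=(X_i-X_j)/2$.

\subsection*{Part (b)}
Let the $\zeta_i$ be independent and standard normal. Put $X_i=\sum_{j\ge2}c_j\zeta_{i-j}$, where $c_j=2^{-s/2}(b_{2^{s+1}}-b_{2^{s+2}})$ for $2^s<j\le2^{s+1}$. Then $\delta_k(X)=(\sum_{j>k}c_j^2)^{1/2}\le b_k$, and summation by parts gives $\sum c_j=\infty$. The covariances are thus nonnegative, tend to zero and have infinite sum. Hence $v_n=\Var(\sum_{i\le n}X_i)$ satisfies $v_n/n\to\infty$ and $v_n/n^2\to0$.

The Gaussian variable $U_{2n,n}/n$ has variance $4v_n-v_{2n}$. Tightness would therefore imply $v_n/n^2-v_{2n}/(2n)^2\le C/n$. Summing along $n,2n,4n,\dots$ would give $v_n\le2Cn$, a contradiction.

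\subsection*{Part (c)}
Let $a=p/(3p-4)$. Choose $2\le\ell_1<\ell_2<\dots$ such that $c_s=2^{-s-3}b_{\ell_s}$ satisfies $c_s\ell_s^a\ge2^{4as}$. With probability $c_s/\ell_s$, a signal is of type $s$: it has length $\ell_s$ and mark $(s,z)$, with $z$ uniform on $\Z/3\Z$. All other signals have length $1$ and mark $0$. We code these countably many marks by real numbers. By \eqref{signal}, $\beta_k\le2\sum_{\ell_s>k}c_s\le b_k$.

Let $\chi(0)=0$, $\chi(\pm1)=\pm1$ and $A_s=2^{-s}c_s^{-2/p}$. Define
\[
h((s,z),(s,z'))=A_s\chi(z-z'),
\]
and $h=0$ for all other pairs. Then $h_1=0$. A nonzero value of type $s$ requires two different signals of this type to cover the two times in question, which has probability at most $c_s^2$. So the $p$-th moments of $h(X_0,\tilde X_0)$ and of all $h(X_0,X_m)$ are at most $\sum_s2^{-sp}$.

Let $n=\lceil\ell_s/c_s\rceil\ge16\ell_s$. With probability tending to $e^{-3}/4$, exactly two signals of type $s$ start in $(-n,2n]$, one in $(0,n/2]$ and one in $(n,3n/2]$. Given the positions of the signals of type $s$, each of the two starting times is covered by an earlier signal with probability at most $2\sum_rc_r\le1/4$. Independently of this, the two marks differ with probability $2/3$. So, with probability bounded away from zero, the pairs of type $s$ contribute $\pm A_s\ell_s^2$ to $U_{2n,n}$.

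Replacing $z$ by $-z$ in all marks of type $s$ preserves the law of the process and reverses this contribution only. Hence $|U_{2n,n}|\ge A_s\ell_s^2$ with probability bounded away from zero. Since $3/2-2/p=1/(2a)$,
\[
A_s\ell_s^2n^{-3/2}\ge2^{-s-3/2}(c_s\ell_s^a)^{1/(2a)}\ge2^{s-3/2}\to\infty .
\]

\subsection*{Parts (d) and (e)}
As in \cite{ABDGHW}, we use that the law of $(X_0,X_m)$ can be singular to the product law. Let $(Z_i^{(c)})_{i\in\Z}$, $c\ge1$, be independent centered Gaussian AR(1) processes with covariances $2^{-|m|}$. Put $X_i=(Z_i^{(c)}/c,Z_{i-1}^{(c)}/c)_{c\ge1}\in\ell^2$ and
\[
\kappa(x,y)=\lim_{d\to\infty}\frac1d\sum_{c\le d}c^2(x_{c,1}y_{c,2}-x_{c,2}y_{c,1}),
\]
with $\kappa=0$ if there is no finite limit. This function is antisymmetric. By the law of large numbers, $\kappa(X_0,\tilde X_0)=0$ and $\kappa(X_0,X_m)=3\cdot2^{-m-1}$ for $m\ge1$, almost surely.

For (d), let $\zeta_i$ be the vector of innovations at time $i$, and let $h=\chi\circ\kappa$ for an odd function $\chi$ with $\chi(3\cdot2^{-m-1})=b_m$. Then $h_1=0$, so $W=0$, and $g_l=0$ gives $\Delta_l\le b_l$. But $T_{2n}\ge2^{-3/2}\sqrt n\,b_{2n}$ does not tend to $0$.

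For (e), let $\zeta_i=X_i$ and $h=\sgn\kappa$, so that $U_{n,k}=k(n-k)$. For Gaussian families, $\alpha_k$ is at most the largest correlation between linear functions of the past and of the future (\cite{KR60}). Here this correlation is $2^{1-k}$.

\section{Auxiliary Results}

We write $\D=\{1,2,4,\dots\}$ and $|u|_p=(\sum_i|u_i|^p)^{1/p}$ for a finite vector of real weights. Constants $C$ may change from line to line and never depend on $n$ or on the weights. Three known facts will be used repeatedly.

First, if $Z$ is $\F_{-\infty}^0$-measurable and $Z'$ is $\F_k^\infty$-measurable and centered, both with values in a Hilbert space, then
\begin{equation}\label{mpu}
|\E\langle Z,Z'\rangle|\le18\int_0^{\alpha_k}Q_ZQ_{Z'},\qquad \big\|\E[Z'|\F_{-\infty}^0]\big\|_1\le18\int_0^{\alpha_k}Q_{Z'}.
\end{equation}
The first inequality is from \cite{MPU97}. The second follows by taking for $Z$ the direction of the conditional expectation.

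Second, by the coupling lemma of \cite{Be79}, an $\F_k^\infty$-measurable variable $Z$ with values in a Polish space has, on an enlarged probability space, a copy $Z^*$ that is independent of $\F_{-\infty}^0$ and satisfies $\Prob(Z\ne Z^*)\le\beta_k$.

Third, if $\E|\sum_{i\in K}Z_i|^2\le\sum_{i\in K}c_i$ for all intervals $K\subset\{1,\dots,n\}$, then the Rademacher--Menshov inequality (see \cite{M76}) gives
\begin{equation}\label{rm}
\E\max_{k\le n}\Big|\sum_{i\le k}Z_i\Big|^2\le C\log^2(2n)\sum_{i\le n}c_i .
\end{equation}

\subsection{Hoeffding Decomposition and Linear Part}

With $Y_i=h_1(X_i)$, we have
\begin{equation}\label{hoeff}
U_{n,k}=n\sum_{i\le k}Y_i-k\sum_{i\le n}Y_i+\sum_{i\le k<j\le n}h_2(X_i,X_j).
\end{equation}
The following lemma will serve for both parts of this decomposition.

\begin{lem}\label{window}
Let $1<p\le2$, and let $B=H$ or $B=L_p(\mu;H)$ for a probability measure $\mu$ on a Polish space. If $f_i=f(\xi_{i,L})$ is centered and $B$-valued, then
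\[
\E\max_k\Big\|\sum_{i\le k}u_if_i\Big\|\le C_p\big(L^{1-1/p}|u|_p+\beta_L^{1-1/p}|u|_1\big)\|f_0\|_p .
\]
For $B=H$ and $p=2$, one may replace $\beta_L$ by $\alpha_L$.
\end{lem}

\begin{proof}
Let $f_i'=\E[f_i|\F_{-\infty}^{i-2L}]$. Berbee's lemma and H\"older's inequality give $\|f_i'\|_1\le\|f_i-f_i^*\|_1\le2\beta_L^{1-1/p}\|f_0\|_p$. For $B=H$, \eqref{mpu} gives $\|f_i'\|_1\le18\alpha_L^{1/2}\|f_0\|_2$. This accounts for the second term.

Along each residue class modulo $3L$, the $d_i=u_i(f_i-f_i')$ are martingale differences for the filtration $(\F_{-\infty}^{i+L})$. In $H$, Burkholder's inequality yields $\E\|\sum d_i\|^p\le C_p\sum\E\|d_i\|^p$, and by Fubini's theorem this carries over to $L_p(\mu;H)$. Apply Doob's inequality in each class, and add the $3L$ bounds with H\"older's inequality.
\end{proof}

For $v>0$, let
\[
\|Z\|_{(v)}^2=\int_0^vQ_Z^2=\sup\{\E[\phi\|Z\|^2]:\ 0\le\phi\le1,\ \E\phi\le v\}.
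\]
The second expression shows that $\|\cdot\|_{(v)}$ is a norm and that conditional expectations do not increase it. In the rest of this subsection, $Y$ is the sequence of shifts of any centered $H$-valued function of the process. We set
\[
\cN_1(Y)=\Big(\sum_{k\ge0}\|Y_0\|_{(\alpha_k)}^2\Big)^{1/2},\qquad \cN_2(Y)=\sum_{l\in\D}\sqrt l\,\delta_l(Y),\qquad \cN=\cN_1+\cN_2 .
\]
As $\delta_l$ is nonincreasing, (A1) and (A2) together say that $\cN(Y)<\infty$, which we now assume. The constants in the next two lemmas are absolute.

\begin{lem}\label{variance}
We have $\|\sum_iu_iY_i\|_2\le C\cN(Y)|u|_2$, and the series \eqref{cov} converges.
\end{lem}

\begin{proof}
Let $\sigma_n<\infty$ be the best constant in $\|\sum_{i\le n}u_iY_i\|_2\le\sigma_n|u|_2$. Take $|u|_2=1$ and expand the square. The pairs with $|i-j|\le2$ contribute at most $5\|Y_0\|_2^2$. Every other pair $i<j$ satisfies $3l\le j-i<6l$ for exactly one $l\in\D$. With $R_i=Y_i-Y_{i,l}$,
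\[
\langle Y_i,Y_j\rangle=\langle Y_{i,l},Y_{j,l}\rangle+\langle R_i,Y_j\rangle+\langle Y_i,R_j\rangle-\langle R_i,R_j\rangle .
\]
Multiply by $u_iu_j$, take expectations and sum over the pairs belonging to $l$. For the first term we use \eqref{mpu}. For the second we sum over $j$ first and obtain at most
\[
\sum_i|u_i|\,\delta_l\,\sigma_n\Big(\sum_{j:\,3l\le j-i<6l}u_j^2\Big)^{1/2}\le\sqrt{3l}\,\delta_l\sigma_n .
\]
The third term is symmetric to the second, and the fourth is bounded by Cauchy--Schwarz. Altogether, these pairs contribute at most
\begin{equation}\label{block}
54\,l\|Y_0\|_{(\alpha_l)}^2+2\sqrt{3l}\,\delta_l\sigma_n+3l\delta_l^2 .
\end{equation}
Summing over $l\in\D$ gives $\sigma_n^2\le C(\cN_1^2+\cN_2\sigma_n+\cN_2^2)$, so $\sigma_n\le C\cN(Y)$.

Now let $x,y$ be unit vectors and let $K\subset[3l,6l)$ be an interval. The same decomposition bounds $|\sum_{i\in K}\Cov(\langle Y_0,x\rangle,\langle Y_i,y\rangle)|$ by \eqref{block} with $\sup_n\sigma_n$ in place of $\sigma_n$; in the third term, shift the indices $(0,i)$ to $(-i,0)$. These bounds are summable over $l\in\D$. Negative lags are treated by exchanging $x$ and $y$.
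\end{proof}

The next lemma combines the condition of \cite{DMR94} with a condition of the type used by \cite{MW00} and \cite{PU05}. Its last step is the usual one for multiplier inequalities, compare \citet[Section 2.9]{VW96}.

\begin{lem}\label{maximal}
Let $e_1,\dots,e_n$ be identically distributed real variables, possibly dependent on each other, but independent of $(X_i,\zeta_i)_{i\in\Z}$. Then
\[
\E\max_{k\le n}\Big\|\sum_{i\le k}e_iY_i\Big\|\le C\sqrt n\,\cN(Y)\int_0^\infty\Prob(|e_1|>t)^{1/2}dt .
\]
\end{lem}

\begin{proof}
Since $e_i=\int_0^\infty\sgn(e_i)\one\{|e_i|>t\}\,dt$, conditioning and Jensen's inequality reduce the claim to
\[
\E\max_k\Big\|\sum_{i\le k}u_iY_i\Big\|\le C\sqrt m\,\cN(Y)
\]
for fixed weights $u_i\in\{-1,0,1\}$ of which $m\ge1$ are nonzero.

Let $l$ be the smallest element of $\D$ with $\alpha_l\le l/m$. Put $v=l/m$ and $A_i=Y_{i,l}$. If $l\ge2$, then $\alpha_{l/2}>v/2$, so $l\|Y_0\|_{(v)}^2\le2l\|Y_0\|_{(\alpha_{l/2})}^2\le4\cN_1^2$. For $l=1$, the resulting bound is trivial. Hence
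\begin{equation}\label{key}
m\int_0^vQ_{A_0}\le m\sqrt v\,\|Y_0\|_{(v)}\le2\sqrt m\,\cN_1(Y).
\end{equation}

We have $Y_i-A_i=\sum_{L\in\D,\,L\ge l}(Y_{i,2L}-Y_{i,L})$ in $L_2$, and the $L$-th summand has norm at most $\delta_L$. Because $m\alpha_{2L}\le l\le L$, Lemma \ref{window} gives
\[
\E\max_k\Big\|\sum_{i\le k}u_i(Y_i-A_i)\Big\|\le C\sum_{L\in\D}\sqrt{Lm}\,\delta_L= C\sqrt m\,\cN_2(Y).
\]

It remains to treat the $A_i$. Let $K_b=(3l(b-1),3lb]$, $B_b=\sum_{i\in K_b}u_iA_i$ and $\mathcal G_b=\F_{-\infty}^{3lb+l}$. Then $B_b$ is $\mathcal G_b$-measurable and is separated from $\mathcal G_{b-2}$ by more than $l$ steps. By \eqref{mpu},
\[
\sum_b\big\|\E[B_b|\mathcal G_{b-2}]\big\|_1\le18\,m\int_0^vQ_{A_0}.
\]
The variables $B_b-\E[B_b|\mathcal G_{b-2}]$ are martingale differences along even $b$ and along odd $b$. By Lemma \ref{variance},
\[
\|B_b\|_2\le\big(C\cN(Y)+\sqrt{3l}\,\delta_l\big)\Big(\sum_{i\in K_b}u_i^2\Big)^{1/2}.
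\]
So Doob's inequality bounds the expected maxima of both martingales by $C\sqrt m\,\cN(Y)$.

Finally, with $t=Q_{A_0}(v)$, the sum over any incomplete block has norm at most $3lt+\sum_{i}|u_i|(\|A_i\|-t)_+$. The expectation of this bound is at most $3m\int_0^vQ_{A_0}$. Now \eqref{key} completes the proof.
\end{proof}

We call $Y$ \emph{simple} if $Y_0$ is centered, takes finitely many values and is a function of some $\xi_{0,r}$.

\begin{prop}\label{wip}
If $\cN(Y)<\infty$, there are simple sequences $Y^{(r)}$ with $\cN(Y-Y^{(r)})\to0$, and the associated Brownian motions $W^{(r)}$ converge weakly to $W$. Moreover,
\[
\Big(n^{-1/2}\sum_{i\le n\lambda}Y_i\Big)_{\lambda\in[0,1]}\Rightarrow W\quad\text{in }D_H[0,1].
\]
\end{prop}

\begin{proof}
We may assume $Y\ne0$. Since $\|Y_0\|_{(v)}^2\ge v\|Y_0\|_2^2$ for $v\le1$, this implies $\sum\alpha_k<\infty$.

The sequence $(Y_i-Y_{i,r})_i$ has approximation constants $\delta_{\max(l,r)}(Y)$, and $\|Y_0-Y_{0,r}\|_{(v)}\le\min(\delta_r,2\|Y_0\|_{(v)})$. By dominated convergence, it tends to $0$ in $\cN$. For fixed $r$, condition $Y_{0,r}$ on finite $\sigma$-fields that increase to $\F_{-r}^r$. Martingale convergence and dominated convergence show that the resulting simple sequences tend to $(Y_{i,r})_i$ in $\cN$. This yields the $Y^{(r)}$.

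By Lemma \ref{variance}, the covariance operators of $n^{-1/2}\sum_{i\le n}Y_i$ and $n^{-1/2}\sum_{i\le n}Y_i^{(r)}$ differ in trace norm by at most $C\cN(Y-Y^{(r)})(\cN(Y)+\cN(Y^{(r)}))$, uniformly in $n$. The latter operators converge to some $S^{(r)}$ as $n\to\infty$. So the former converge in trace norm to $S=\lim S^{(r)}$, and Ces\`aro summation identifies $S$ as \eqref{cov}. Convergence in trace norm implies $W^{(r)}\Rightarrow W$.

A simple sequence is bounded, finite-dimensional and strongly mixing with summable coefficients. It therefore satisfies the invariance principle (\cite{DMR94}; for vectors see \cite{DM03}). Lemma \ref{maximal} with $e_i=1$ and \citet[Theorem 3.2]{Bi99} transfer this to $Y$.
\end{proof}

\subsection{Degenerate Part}

In this subsection the assumptions of Theorem \ref{theo1} are in force, except for (A1) and (A2). Put $a=p/(3p-4)\ge1$ and $\theta=2-2/p$. Then
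\begin{equation}\label{exponents}
\theta>\frac12,\qquad \frac{a\theta}{a+1}=\frac12 .
\end{equation}
For an array $(z_{ij})$ indexed by a product $I\times J$ of intervals, let $M(z_{ij})$ be the largest norm of its sums over sets $I'\times J$ and $I\times J'$, where $I'\subset I$ and $J'\subset J$ are intervals.

Let $\mu_l$ be the law of $\xi_{0,l}$. A function $g\in L_p(\mu_l\otimes\mu_l;H)$ is \emph{degenerate} if its integral over either argument vanishes. For such $g$, let $\Gamma_N(g)$ be the best constant in
\[
\E M\big(u_iv_jg(\xi_{i,l},\tilde\xi_{j,l})\big)\le\Gamma_N(g)\sqrt N\,|u|_2|v|_2,\qquad I=J=\{1,\dots,N\}.
\]
This is a seminorm in $g$. It does not change if $g$ is regarded as a function of longer windows.

\begin{lem}\label{decoupled}
We have $\Gamma_N(g)\le C(1+N^{1/2-\theta}l^\theta)\|g\|_p$, with $C$ independent of $N$, $l$ and $g$. For fixed $g$, $\Gamma_N(g)\to0$ as $N\to\infty$.
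\end{lem}

\begin{proof}
Let $L=\max(l,\lceil N^{1/(a+1)}\rceil)$ and $\rho=C\sqrt N(L/N+\beta_L)^{\theta/2}$. For $N$ weights, the bound of Lemma \ref{window} is at most $\rho|u|_2\|f_0\|_p$. Conditionally on $\tilde\zeta$, apply that lemma with $B=H$ to the centered function $f=\sum_jv_jg(\cdot,\tilde\xi_{j,l})$:
\[
\E\max_k\Big\|\sum_{i\le k}u_if(\xi_{i,l})\Big\|\le\rho|u|_2\,\E\|f\|_{L_p(\mu_l;H)} .
\]
Now $f$ is itself a weighted sum of centered variables with values in $B=L_p(\mu_l;H)$. A second application gives $\E\|f\|_B\le\rho|v|_2\|g\|_p$. The roles of $i$ and $j$ can be exchanged, so
\[
\Gamma_N(g)\le C\sqrt N(L/N+\beta_L)^\theta\|g\|_p .
\]
By (A3), $L/N+\beta_L\le l/N+CN^{-a/(a+1)}$. The first claim follows from \eqref{exponents}.

For fixed $l$, this bound is uniform in $N$. It thus suffices to prove the second claim for $g(x,y)=f(x)f'(y)z$, with $z\in H$ and $f,f'$ real, bounded and centered, because these functions span a dense subspace of the degenerate ones. As $\beta_k=O(1/k)$, we have $\E(\sum_{i\in K}u_if(\xi_{i,l}))^2\le C\log(2N)\sum_{i\in K}u_i^2$ for all intervals $K$, and likewise for $f'$. So \eqref{rm} gives $\Gamma_N(g)=O(N^{-1/2}\log^3N)$.
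\end{proof}

Let $\bar g_l(x,y)=g_l(x,y)-\E g_l(x,\xi_{0,l})-\E g_l(\xi_{0,l},y)+\E g_l(\xi_{0,l},\tilde\xi_{0,l})$. This function is degenerate, and $h_2$ arises from $h$ by the same operation. By Jensen's inequality,
\begin{equation}\label{approx}
\|h_2(X_0,\tilde X_0)-\bar g_l(\xi_{0,l},\tilde\xi_{0,l})\|_p\le4\Delta_l,\qquad
\sup_{m\ge3l}\|h_2(X_0,X_m)-\bar g_l(\xi_{0,l},\xi_{m,l})\|_1\le4\Delta_l .
\end{equation}

\begin{lem}\label{telescope}
$\Gamma_N(\bar g_{N/4})\to0$ as $N\to\infty$ in $\D$.
\end{lem}

\begin{proof}
By \eqref{approx} and (A4), $e_l=\|\bar g_{2l}-\bar g_l\|_p=o(l^{-1/2})$. Fix $l_0\in\D$. Telescoping and Lemma \ref{decoupled} give
\[
\Gamma_N(\bar g_{N/4})\le\Gamma_N(\bar g_{l_0})+C\sum_{l\in\D,\,l\ge l_0}e_l+CN^{1/2-\theta}\sum_{l\in\D,\,l\le N}l^\theta e_l .
\]
As $N\to\infty$, the first term vanishes by Lemma \ref{decoupled}, and the third vanishes because $\theta>1/2$. Then let $l_0\to\infty$.
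\end{proof}

\begin{prop}\label{deg}
Let $(u_i,v_i)_{i\le n}$ be random weights, possibly depending on $n$, that are independent of $(X_i,\zeta_i)_{i\in\Z}$ and satisfy $\E u_i^2\le1$ and $\E v_i^2\le1$. Then
\begin{equation}\label{negl}
\frac1{n^{3/2}}\max_{k<n}\Big\|\sum_{i\le k<j\le n}u_iv_jh_2(X_i,X_j)\Big\|\xrightarrow{\mathcal P}0 .
\end{equation}
\end{prop}

\begin{proof}
Set the weights to zero for indices above $n$. For $N\in\D$, divide the positive integers into the intervals $(bN,(b+1)N]$. Given a pair with $j-i\ge2$, take the largest $N$ for which the intervals $I\ni i$ and $J\ni j$ are neither equal nor adjacent. The resulting squares $I\times J$ partition the set of these pairs. Between $I$ and $J$ lie one or two intervals of length $N$. So, writing $u_I$ for the restriction of $u$ to $I$, we have for each $N$
\begin{equation}\label{count}
\sum_{I\times J\text{ of side }N}\E\big[|u_I|_2|v_J|_2\big]\le2n .
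\end{equation}
Only squares that meet $\{1,\dots,n\}^2$ matter. They have $N\le n$, and there are at most $2n/N$ of side $N$.

The pairs with $j=i+1$ and the squares with $N\le2$ contain $O(n)$ terms, so their expected contribution is $O(n)$. The set $\{i\le k<j\}$ meets any other square in a set of the form $I'\times J$ or $I\times J'$. It is therefore enough to bound the sum of $M(u_iv_jh_2(X_i,X_j))$ over all squares with $N\ge4$.

Fix such a square and let $l=N/4$. By Berbee's lemma, $(\xi_{j,l})_{j\in J}$ has a copy $(\xi_{j,l}^*)_{j\in J}$ that is independent of $(\xi_{i,l})_{i\in I}$ and agrees with it outside an event $\Omega_{I,J}$ of probability at most $\beta_l$. We construct it independently of the weights. Then
\begin{align*}
M\big(u_iv_jh_2(X_i,X_j)\big)\le{}&M\big(u_iv_j\bar g_l(\xi_{i,l},\xi_{j,l}^*)\big)+\sum_{I\times J}|u_iv_j|\,\|h_2(X_i,X_j)-\bar g_l(\xi_{i,l},\xi_{j,l})\|\\
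&+\one_{\Omega_{I,J}}\sum_{I\times J}|u_iv_j|\,\|h_2(X_i,X_j)\|.
\end{align*}
Given the weights, the first two terms together have expectation at most $\eta_N\sqrt N|u_I|_2|v_J|_2$, where
\[
\eta_N=\Gamma_N(\bar g_{N/4})+4\sqrt N\Delta_{N/4}\to0
\]
by \eqref{approx}, Lemma \ref{telescope} and (A4). By \eqref{count}, their sum over all squares has expectation at most $2n\sum_{N\in\D,\,4\le N\le n}\eta_N\sqrt N=o(n^{3/2})$.

For the third term, fix $K>0$. Uniform integrability gives $\E[\one_{\Omega_{I,J}}\|h_2(X_i,X_j)\|]\le\omega_N$ with $\omega_N\to0$. So the squares with $N\le K\sqrt n$ contribute at most $2n\sum_{N\in\D,\,4\le N\le K\sqrt n}N\omega_N=o(n^{3/2})$ in expectation. The probability that $\Omega_{I,J}$ occurs for some larger square is at most
\[
\sum_{N\in\D,\,N>K\sqrt n}\frac{2n}N\beta_{N/4}\le\frac C{K^2}.
\]
As $K$ is arbitrary, the proposition follows.
\end{proof}

The proof does not use antisymmetry, provided that $h_2$ denotes the doubly centered kernel. It also applies to the sets $\{i<j\le k\}$. So it covers the degenerate part of one-sample $U$-processes of order two as well.

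\subsection{Degenerate Part for Spatial Signs}

We use a Gaussian representation of the spatial sign, familiar from the work of \cite{P88} on Riesz transforms, and the distributional transform (see \cite{Ru09}).

Let $e(t)=\exp(2\pi\mathrm it)$. The function $\psi(t)=\sgn(t)-2t$ on $(-1,1)$ extends to a $1$-periodic function with mean zero and bounded variation. For every finite positive measure $\nu$ on $\mathbb R/\Z$ and every integer $K\ge1$, the inequalities of Koksma and of Erd\H os and Tur\'an (see \citet[Chapter 2]{KN74}) give
\begin{equation}\label{et}
\Big|\int\psi\,d\nu\Big|\le C\Big(\frac{\nu(\mathbb R/\Z)}K+\sum_{r=1}^K\frac1r\Big|\int e(rt)\,d\nu(t)\Big|\Big).
\end{equation}

\begin{prop}\label{sign}
Under the assumptions of Theorem \ref{theo2}, for all fixed weights,
\[
\E\max_{k<n}\Big\|\sum_{i\le k<j\le n}u_iv_jh_2(X_i,X_j)\Big\|\le Cn^{1/(\gamma+1)}\log^{5/2}(2n)\,|u|_2|v|_2 .
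\]
In particular, \eqref{negl} holds for the random weights of Proposition \ref{deg}.
\end{prop}

\begin{proof}
By splitting into positive and negative parts, we may assume $u_i,v_j\ge0$. Denote the double sum by $D_k$.

\emph{Step 1: reduction to dimension one.} Let $G$ be a jointly measurable centered Gaussian process on $H$ with $\E[G(x)G(y)]=\langle x,y\rangle$, independent of the data. For all $x,x',y,z\in H$,
\begin{gather}
\E_G[G(z)\sgn(G(x)-G(y))]=\sqrt{2/\pi}\,\langle z,h(x,y)\rangle,\label{gauss1}\\
\E_G|\sgn(G(x)-G(y))-\sgn(G(x')-G(y))|\le\|h(x,y)-h(x',y)\|.\label{gauss2}
\end{gather}
Formula \eqref{gauss1} follows by regressing $G(z)$ on $G(x-y)$. In \eqref{gauss2}, the two sides equal $2\vartheta/\pi$ and $2\sin(\vartheta/2)$, where $\vartheta$ is the angle between $x-y$ and $x'-y$. If one of these vectors is zero, the two sides are equal.

Given $G$, let $F$ be the distribution function of $G(X_0)$, and put $s(x)=F(G(x))+F(G(x)-)-1$. Define
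\[
D_k^G=\sum_{i\le k<j\le n}u_iv_j\big(\sgn(G(X_i)-G(X_j))-s(X_i)+s(X_j)\big).
\]
By \eqref{gauss1} and Fubini's theorem, $\sqrt{2/\pi}\,\langle z,D_k\rangle=\E_G[G(z)D_k^G]$. For $\|z\|=1$ and $t=\sqrt{2\log(2n)}$, we have $\E(|G(z)|-t)_+\le1/n$. Also $|D_k^G|\le3n|u|_2|v|_2$. Therefore
\begin{equation}\label{lift}
\sqrt{2/\pi}\,\|D_k\|\le t\,\E_G|D_k^G|+3|u|_2|v|_2 .
\end{equation}

\emph{Step 2: uniform ranks.} Let $(V_i)$ be i.i.d.\ uniform on $(0,1)$, independent of everything else. With $F(x,v)=F(x-)+v(F(x)-F(x-))$, put
\[
R_i=F(G(X_i),V_i),\qquad R_{i,l}=F(G(X_{i,l}),V_i).
\]
Given $G$, $R_i$ is uniform and $G(X_i)=F^{-1}(R_i)$ almost surely. So strict inequalities between the $G(X_i)$ pass to the $R_i$, and ties are treated symmetrically. Moreover, $\E_V[2R_i-1]=s(X_i)$. Hence
\begin{equation}\label{saw}
D_k^G=\E_V\sum_{i\le k<j\le n}u_iv_j\psi(R_i-R_j).
\end{equation}
If $G(X_0)=G(X_{0,l})$, then $R_0=R_{0,l}$. Otherwise, $|R_0-R_{0,l}|$ is at most the $F$-measure of the closed interval between these two points. For every $y$ in this interval, $|\sgn(G(X_0)-y)-\sgn(G(X_{0,l})-y)|\ge1$. So \eqref{gauss2} yields $\E|R_0-R_{0,l}|\le\tau_l$.

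\emph{Step 3: exponential sums.} Let $r\ge1$, $m\ge3$ and $l=\lfloor m/3\rfloor$. Replacing $R_0,R_m$ by $R_{0,l},R_{m,l}$ changes $\E e(r(R_0-R_m))$ by at most $4\pi r\tau_l$. Given $G$, the variables $\E_Ve(rR_{0,l})$ and $\E_Ve(rR_{m,l})$ are bounded functions of windows at distance at least $l$. By \eqref{mpu}, their conditional covariance is at most $C\alpha_l$ in modulus. Since $\E[e(rR_0)|G]=0$, their conditional mean has expected modulus at most $2\pi r\tau_l$. Thus
\[
\sum_{m\ge0}|\E e(r(R_0-R_m))|\le3+C\sum_{l\ge1}\big(\alpha_l+\min(1,r\tau_l)\big)\le Cr^{1/\gamma}.
\]
As $(R_i)$ is stationary, \eqref{rm} gives
\[
\E\max_k\Big|\sum_{i\le k}u_ie(rR_i)\Big|^2\le Cr^{1/\gamma}\log^2(2n)|u|_2^2,
\]
and likewise for the sums $\sum_{j>k}v_je(rR_j)$.

Apply \eqref{et} to the measure with masses $u_iv_j$ at $R_i-R_j$, $i\le k<j$. Its $r$-th Fourier coefficient is the product of the first of these sums and the conjugate of the second. By \eqref{saw} and Cauchy--Schwarz,
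\[
\E\max_k|D_k^G|\le C\big(n/K+K^{1/\gamma}\log^2(2n)\big)|u|_2|v|_2 .
\]
Choose $K=\lceil n^{\gamma/(\gamma+1)}\rceil$ and insert this into \eqref{lift}. The last assertion follows by conditioning on the weights, because $1/(\gamma+1)<1/2$.
\end{proof}

\subsection{Dependent Wild Bootstrap}

Let the multipliers be as in Theorem \ref{theo3}, and write $q=q_n$. The matrices $(w((i-j)/q))_{i,j\le n}$ are positive semidefinite, $q\to\infty$ and $n/q\to\infty$. By continuity, $w$ is a positive definite function. Its Fourier transform is therefore nonnegative and integrable. It follows that $|w|\le1$, that $w$ vanishes at infinity, and that
\[
w(s-t)=\int\phi(s-x)\phi(t-x)\,dx
\]
for a real $\phi\in L_2(\mathbb R)$. The next lemma uses this to write a kernel estimator as an average of local terms, in the spirit of \cite{JD00}.

\begin{lem}\label{bootvar}
Let $Y$ be simple and $\sum\alpha_k<\infty$. For $0=t_0<\dots<t_d=1$ and $z_1,\dots,z_d\in H$, put $V_i=\langle z_j,Y_i\rangle$ if $nt_{j-1}<i\le nt_j$. Then
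\[
\frac1n\sum_{i,i'\le n}w\Big(\frac{i-i'}q\Big)V_iV_{i'}\xrightarrow{\mathcal P}\sum_{j=1}^d(t_j-t_{j-1})\langle Sz_j,z_j\rangle .
\]
\end{lem}

\begin{proof}
The covariances of $Y$ are absolutely summable. So the expectation of the left side converges to the right side. The left side equals $\Sigma_n(\phi)^2$, where
\[
\Sigma_n(\varphi)^2=\frac qn\int Z_n(x)\,dx,\qquad Z_n(x)=\frac1q\Big(\sum_{i\le n}\varphi(i/q-x)V_i\Big)^2 .
\]
Here $\Sigma_n$ is a random seminorm with $\E\Sigma_n(\varphi)^2\le C\int\varphi^2$. It thus suffices to prove that $\Sigma_n(\varphi)^2-\E\Sigma_n(\varphi)^2\to0$ in $L_1$ for step functions $\varphi$ supported in an interval $[-c,c]$.

For such $\varphi$, $Z_n$ vanishes outside $[-c,n/q+c]$. Up to a constant, $Z_n(x)$ is dominated by a bounded number of terms $q^{-1}\|\sum_{i\in K}Y_i\|^2$, with intervals $K$ of length $O(q)$. The variables $m^{-1}\|\sum_{i\le m}Y_i\|^2$ converge in distribution, and their means converge to the mean of the limit. Hence they are uniformly integrable, and so are the $Z_n(x)$. We may therefore truncate $Z_n(x)$ at a fixed level $A$.

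If $|x-y|\ge2c+1$, then $Z_n(x)$ and $Z_n(y)$ involve indices at distance at least $q$. If $Y_0$ is a function of $\xi_{0,r}$, we obtain
\[
\Var\Big(\frac qn\int\min(Z_n(x),A)\,dx\Big)\le CA^2\Big(\frac qn+\alpha_{\lfloor q\rfloor-2r}\Big)\to0 .\qedhere
\]
\end{proof}

\begin{prop}\label{bootwip}
If $\cN(Y)<\infty$, then
\[
\Big(n^{-1/2}\sum_{i\le n\lambda}(Y_i,\varepsilon_iY_i)\Big)_{\lambda\in[0,1]}\Rightarrow(W,W^\star)\quad\text{in }D_{H^2}[0,1].
\]
The same holds with several independent multiplier sequences and independent copies of $W$.
\end{prop}

\begin{proof}
As before, we may assume $Y\neq0$, so that $\sum\alpha_k<\infty$. By Lemma \ref{maximal} and the approximation in Proposition \ref{wip}, it is enough to treat simple $Y$.

Given the data, a linear combination of increments of the second component is centered Gaussian. By Lemma \ref{bootvar}, its variance converges in probability to the corresponding variance for $W^\star$. So its conditional characteristic function has a deterministic limit. Together with Proposition \ref{wip}, this gives convergence of the joint finite-dimensional distributions, with independent components. For several multiplier sequences, the conditional characteristic functions multiply.

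It remains to prove tightness of each of the finitely many coordinates of the second component. By Lemma \ref{maximal}, the contribution of $\varepsilon_i\one\{|\varepsilon_i|>K\}$ is small for large $K$, uniformly in $n$. So we may assume that the multipliers are bounded, and we condition on them.

We use \citet[Theorem 6.2]{Rio17} with $r=4$. It says that centered real variables $|Z_i|\le1$, not necessarily stationary, with strong mixing coefficients $\alpha'_k$ and $s^2=\sum_{i,j\le m}|\Cov(Z_i,Z_j)|$, satisfy
\[
\Prob\Big(\max_{k\le m}\Big|\sum_{i\le k}Z_i\Big|\ge4x\Big)\le C\big(s^4x^{-4}+mx^{-1}\alpha'_{\lfloor x/4\rfloor}\big).
\]
In our case $s^2\le Cm$ and $k\alpha_k'\to0$. So on any stretch of $\eta n$ indices, the partial sums exceed $\epsilon\sqrt n$ with probability at most $C\eta^2\epsilon^{-4}+o(1)$. Summing over the $O(1/\eta)$ stretches and letting $\eta\to0$ proves tightness.
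\end{proof}

\section{Proof of Main Results}

Theorem \ref{theo4} was proved in Section \ref{examples}.

\begin{proof}[Proof of Theorem \ref{theo1}]
By antisymmetry, $Y$ is centered, and $\cN(Y)<\infty$ by (A1) and (A2). Divide \eqref{hoeff} by $n^{3/2}$. By Proposition \ref{wip} and the continuous mapping theorem, the first two terms converge to $W(\lambda)-\lambda W(1)$. The last term is uniformly negligible by Proposition \ref{deg} with $u_i=v_i=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
We take $p=2$ and let $g_l$ be the kernel $h$ evaluated at the approximations $f_l$. Put $r=2+\delta$, with $r=\infty$ for bounded $h$, and $\epsilon_l=l^{-\gamma}$, $\pi_l=a_l\Phi(\epsilon_l)$.

As $m\to\infty$, the law of $(X_{0,l},X_{m,l})$ tends to the product law in total variation. So $h(X_{0,l},\tilde X_{0,l})$ is bounded in $L_r$. By the variation condition, it tends to $h(X_0,\tilde X_0)$ in probability. Fatou's lemma then shows that $h(X_0,\tilde X_0)$, and hence $Y_0$, lies in $L_r$.

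Uniform integrability and (A3) are clear. With $\ell(v)=\#\{k\ge0:\beta_k>v\}$, the sum in (A1) is at most $\int_0^1\ell\, Q_{Y_0}^2$. This is finite by H\"older's inequality, because $\int_0^1\ell^{1+2/\delta}\le C\sum(k+1)^{2/\delta}\beta_k$.

Distinguishing whether both approximation errors are at most $\epsilon_l$, we get
\[
\|h(X_0,\tilde X_0)-h(X_{0,l},\tilde X_{0,l})\|_2\le C\big(\epsilon_l^{1/2}+\pi_l^{1/2-1/r}\big)=O(l^{-\gamma/2}).
\]
By Jensen's inequality, this also bounds $\delta_l(Y)$, which proves (A2).

Now let $m\ge3l$. By Berbee's lemma, $(X_{0,l},X_{m,l})$ agrees with a pair of independent copies of $X_{0,l}$ outside an event of probability at most $\beta_l$. Using the conditional law of $X_0$ given $X_{0,l}$, extend this pair to two independent copies of $(X_0,X_{0,l})$, with first components $X'$ and $X''$. Outside an event of probability at most $\beta_l+4\pi_l$, both $(X_0,X_m)$ and $(X_{0,l},X_{m,l})$ are within $2\epsilon_l$ of $(X',X'')$ in each component. The variation condition and Cauchy--Schwarz give
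\[
\|h(X_0,X_m)-h(X_{0,l},X_{m,l})\|_1\le C(\epsilon_l+\beta_l+\pi_l)^{1/2}=o(l^{-1/2}).
\]
So (A4) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo2}]
Since $\|Y_0\|\le1$, (A1) holds. Moreover, $\delta_l(Y)^2\le\E\|h_1(X_0)-h_1(X_{0,l})\|^2\le2\tau_l$, which gives (A2). Now argue as for Theorem \ref{theo1}, with Proposition \ref{sign} in place of Proposition \ref{deg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo3}]
The contribution of $h_2$ to $T_n^\star$ is negligible by \eqref{negl}, applied with $(u_i,v_i)=(\varepsilon_i,1)$ and with $(u_i,v_i)=(1,\varepsilon_i)$. Put $P_k=\sum_{i\le k}Y_i$, $P_k^\star=\sum_{i\le k}\varepsilon_iY_i$ and $E_k=\sum_{i\le k}\varepsilon_i$. By antisymmetry, the inner sum below may be extended to all $j\le n$. This gives
\[
\sum_{i\le k}\sum_{k<j\le n}(Y_i-Y_j)(\varepsilon_i+\varepsilon_j)=(nP_k^\star-kP_n^\star)+(E_nP_k-E_kP_n).
\]
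In view of \eqref{hoeff} and Proposition \ref{bootwip}, it remains to show that the second bracket is negligible. As $n^{-1/2}\max_k\|P_k\|$ is tight, it suffices to prove that $\max_k|E_k|/n\to0$ in probability.

Since $w$ is bounded and vanishes at infinity, and $q/n\to0$,
\[
\max_{k\le n}\Var(E_k/n)\le\frac2n\sum_{0\le m<n}|w(m/q)|\to0 .
\]
So $E_k/n\to0$ in probability on a grid of mesh $\eta n$. Between grid points, $E_k/n$ changes by at most $(\eta\, n^{-1}\sum_i\varepsilon_i^2)^{1/2}$, whose expectation is at most $\sqrt\eta$. Letting $\eta\to0$ finishes the proof.
\end{proof}

\end{document}
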